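\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathbb Z}

\title{Fractional covers and colorings of separated $d$-intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A separated $d$-interval is a union of $d$ intervals, one on each of $d$ fixed disjoint lines. Alon proved that the fractional covering number of a family of such sets is at most $2d$ times its matching number. Aharoni, Kaiser, and Zerbib conjectured that $2d$ can be replaced by $d$, as is known for $d\le 2$.

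We disprove this conjecture for every $d\geq 3$ and show that the best possible factor is $(2-o(1))d$. Whenever $d-3$ is prime, we determine the factor up to an additive constant: it is at least $2d-6$. In the other direction, we improve Alon's bound to $2d-1/4$ for every $d$. We also prove that the greedy bound $2d(\Delta-1)$ on the number of matchings needed to partition a family of maximum degree $\Delta$ is asymptotically sharp as $d\to\infty$, uniformly in $\Delta\ge2$.
\end{abstract}

\section{Introduction}

Fix $d$ disjoint copies of the real line. A \emph{separated $d$-interval} is the union of $d$ nonempty compact intervals, one on each line; we allow an interval to be a single point. Let $\HH$ be a nonempty finite family of separated $d$-intervals, possibly with repeated members. A \emph{matching} is a subfamily whose members are pairwise disjoint, and the \emph{matching number} $\nu(\HH)$ is the largest size of one. The \emph{covering number} $\tau(\HH)$ is the least size of a set of points that meets every member. These two parameters have a common linear relaxation, the \emph{fractional covering number} $\tau^*(\HH)$ of Definition~\ref{def:frac}, and
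\begin{equation}\label{eq:chain}
  \nu(\HH)\le\tau^*(\HH)\le\tau(\HH).
\end{equation}

For $d=1$, the three parameters are equal by a theorem of Gallai. For larger $d$, the gaps in~\eqref{eq:chain} have been studied by two kinds of methods. The first is topological. Gy\'arf\'as and Lehel~\cite{GL70} had shown that $\tau$ is bounded in terms of $\nu$ and $d$. Using topology, Tardos~\cite{T95} proved that $\tau\le2\nu$ when $d=2$, and Kaiser~\cite{K97} proved that $\tau\le(d^2-d)\nu$ for all $d\ge2$. A construction of Matou\v{s}ek~\cite{M01} shows that the exponent of $d$ cannot be lowered.

The second method treats the two inequalities of~\eqref{eq:chain} separately. Alon~\cite{A98} proved that $\tau\le d\tau^*$ and that
\begin{equation}\label{eq:alon}
  \tau^*(\HH)\le 2d\,\nu(\HH).
\end{equation}
The factor $2d$ comes from counting the endpoints of the intervals. The same count underlies the coloring bound of Gy\'arf\'as~\cite{G85} and the $2d$-approximation algorithm of Bar-Yehuda, Halld\'orsson, Naor, Shachnai, and Shapira~\cite{BHNSS06} for scheduling split intervals. None of these arguments requires the $d$ intervals to lie on different lines. For $d\le2$, separation saves a factor of two in~\eqref{eq:alon}, and this paper concerns whether it does so in general.

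\subsection{Fractional covers}

By Linear Programming Duality, the fractional covering number can be defined through matchings, which is the form we use.

\begin{definition}\label{def:frac}
Let $\HH$ be a family of separated $d$-intervals.
\begin{itemize}
\item A \emph{fractional matching} assigns a nonnegative weight to each member of $\HH$ so that the members containing any given point have total weight at most $1$. The maximum total weight of a fractional matching is $\tau^*(\HH)$.
\item The \emph{maximum degree} $\Delta(\HH)$ is the largest number of members with a common point.
\item The \emph{chromatic number} $\chi(\HH)$ is the least number of matchings that partition $\HH$.
\item The family is \emph{intersecting} if $\nu(\HH)=1$.
\end{itemize}
We write $\gamma(d)$ for the supremum of $\tau^*(\HH)/\nu(\HH)$ over all families $\HH$ of separated $d$-intervals.
\end{definition}

Giving every member weight $1/\Delta(\HH)$ shows that
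\begin{equation}\label{eq:uniform}
  \tau^*(\HH)\ge|\HH|/\Delta(\HH).
\end{equation}
Adding a line on which the members are pairwise disjoint changes none of these parameters, so $\gamma$ is nondecreasing.

Walecki's decomposition of $K_{2d}$ into $d$ Hamilton paths gives an intersecting family of size $2d$ and maximum degree two, with one line for each path. Thus $d\le\gamma(d)\le2d$. Aharoni, Kaiser, and Zerbib conjectured that the lower bound is the truth.

\begin{conjecture}[Aharoni, Kaiser, and Zerbib~\cite{AKZ17}]\label{conj:akz}
Every family $\HH$ of separated $d$-intervals satisfies $\tau^*(\HH)\le d\,\nu(\HH)$.
\end{conjecture}

\subsection{Contributions}

We show that the upper bound is the one close to the truth.
\begin{itemize}
\item In Section~\ref{sec:construction}, we construct intersecting families that come within an additive constant of~\eqref{eq:alon} for infinitely many $d$ (Theorem~\ref{thm:lower}).
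\item In Section~\ref{sec:all}, we disprove Conjecture~\ref{conj:akz} for every $d\ge3$ (Theorem~\ref{thm:all}).
\item In Section~\ref{sec:coloring}, we determine the largest chromatic number of a family of given maximum degree, asymptotically in $d$ (Theorem~\ref{thm:coloring}).
\item In Section~\ref{sec:upper}, we improve~\eqref{eq:alon} for every $d$ (Theorem~\ref{thm:upper}).
\end{itemize}
The next section contains the statements and describes the earlier work on which the proofs draw.

\section{Results and open problems}

\subsection{The Aharoni--Kaiser--Zerbib Conjecture}

Our main result is the following.

\begin{theorem}\label{thm:lower}
For every prime $q$, there is an intersecting family of $2q^2$ separated $(q+3)$-intervals with maximum degree at most $q$. In particular, if $d-3$ is prime, then $\gamma(d)\ge2d-6$.
\end{theorem}

Baker, Harman, and Pintz~\cite{BHP01} proved that the interval $[x-x^{0.525},x]$ contains a prime for every sufficiently large $x$. Since $\gamma$ is nondecreasing, Theorem~\ref{thm:lower} and~\eqref{eq:alon} therefore determine $\gamma(d)$ asymptotically.

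\begin{corollary}\label{cor:asymptotic}
As $d\to\infty$, we have $\gamma(d)=2d-O(d^{0.525})$.
\end{corollary}

The fractional matching program is the relaxation rounded in~\cite{BHNSS06}. Hence the analysis there is asymptotically sharp even for separated, unweighted instances. With a few small examples in addition to Theorem~\ref{thm:lower}, we decide Conjecture~\ref{conj:akz} for each value of $d$.

\begin{theorem}\label{thm:all}
For every $d\ge3$, there is an intersecting family $\HH$ of separated $d$-intervals with $\tau^*(\HH)>d$. Consequently, Conjecture~\ref{conj:akz} holds if and only if $d\le2$.
\end{theorem}

Our constructions are related to the \emph{$k$-radius sequences} of Jaromczyk and Lonc~\cite{JL04}. These are sequences in which every two symbols of an alphabet occur somewhere at distance at most $k$. The use of arithmetic progressions modulo a prime to build such sequences is due to~\cite{JL04,BM12}. The recursion in Section~\ref{sec:construction} is a variant of one of Jaromczyk, Lonc, and Truszczy\'nski~\cite{JLT12}, who wind progressions through a complete multipartite graph and then recurse on its parts.

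In the separated setting, each symbol must appear exactly once on each of $d$ lines, and pairs are lost at the ends of every line. We arrange that a single extra line recovers all of these pairs. This works even when the radius is about as large as $d$, which is the range needed for an additive constant in Theorem~\ref{thm:lower}.

\subsection{Coloring}

If $\Delta(\HH)\le\Delta$ and $\Delta\ge2$, then the greedy argument of Gy\'arf\'as~\cite{G85} gives
\begin{equation}\label{eq:greedy}
  \chi(\HH)\le2d(\Delta-1).
\end{equation}
(It is stated in~\cite{G85} in terms of the clique number; we recall the proof in Section~\ref{sec:upper}.) A bound of $d\Delta$ for separated $d$-intervals would have implied Conjecture~\ref{conj:akz}. In fact,~\eqref{eq:greedy} is asymptotically best possible for all degrees simultaneously.

\begin{theorem}\label{thm:coloring}
For every $\varepsilon>0$, there exists $d_0$ such that for all integers $d\ge d_0$ and $\Delta\ge2$, there is an intersecting family $\HH$ of separated $d$-intervals with $\Delta(\HH)\le\Delta$ and
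\[
  \chi(\HH)=|\HH|\ge(2-\varepsilon)\,d\,(\Delta-1).
\]
\end{theorem}

Asymptotic statements of this kind can also be approached through general theorems on approximate graph decompositions, such as~\cite{KKOT19}. Our proof is explicit and does not use them.

\subsection{The upper bound}

Theorem~\ref{thm:lower} leaves only an additive constant to be gained in~\eqref{eq:alon}, and we show that such a gain is possible.

\begin{theorem}\label{thm:upper}
For every $d\ge1$,
\[
  \gamma(d)\le\frac{3d+\sqrt{d^2-d}}{2}<2d-\frac14.
\]
\end{theorem}

Alon's proof applies Tur\'an's Theorem to an intersection graph. We bound the clique number of this graph as well as its average degree, and we apply a bound on the independence number that uses both.

Thus $2d-6\le\gamma(d)<2d-1/4$ whenever $d-3$ is prime. We do not know the exact value of $\gamma(d)$ for any $d\ge3$, and we leave the following open.

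\begin{problem}
Is $2d-\gamma(d)$ bounded over all positive integers $d$?
\end{problem}

\section{Covering pairs by tracks}\label{sec:construction}

In this section, we prove Theorem~\ref{thm:lower}. It is convenient to describe a family one line at a time, as in the multitrack representations of Gy\'arf\'as and West~\cite{GW95}.

\begin{definition}
Let $X$ be a finite set.
\begin{itemize}
\item A \emph{track} on $X$ assigns a nonempty compact interval of $\mathbb R$ to each element of $X$. Its \emph{depth} is the largest number of these intervals with a common point. It \emph{covers} a pair of elements if their intervals meet.
\item For $s\ge2$, let $T_s(n)$ be the least number of tracks of depth at most $s$ on an $n$-element set that together cover every pair.
\end{itemize}
\end{definition}

The number $T_s(n)$ is finite, since each pair can be given its own track, and it is nondecreasing in $n$. Placing the tracks on different lines shows that $T_s(n)\le d$ if and only if there is an intersecting family of $n$ separated $d$-intervals of maximum degree at most $s$.

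Most of our tracks have the following form. Given an ordering $x_1,\dots,x_n$ of $X$ and an integer $k\ge1$, the \emph{$k$-window track} of this ordering assigns $[i,i+k-1]$ to $x_i$. It has depth at most $k$, and it covers $\{x_i,x_j\}$ precisely when $|i-j|\le k-1$.

The next lemma is the heart of the construction.

\begin{lemma}\label{lem:recursion}
If $q$ is prime and $2\le s\le q$, then
\[
  T_s(2sq)\le q+1+T_s(2q).
\]
\end{lemma}

\begin{proof}
Let $X$ consist of the $2sq$ symbols $u(i,x)$ and $w(i,x)$, where $i\in\{0,\dots,s-1\}$ and $x\in\ZZ_q$. The $2q$ symbols with first coordinate $i$ form \emph{column} $i$. We use three kinds of tracks.

\medskip\noindent\emph{One track for each slope.}
For $a,b\in\ZZ_q$, define the \emph{blocks}
\begin{align*}
  U_{a,b}&=\bigl(u(0,b),\,u(1,a+b),\,\dots,\,u(s-1,(s-1)a+b)\bigr),\\
  W_{a,b}&=\bigl(w(0,b),\,w(1,a+b),\,\dots,\,w(s-1,(s-1)a+b)\bigr).
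\end{align*}
For each fixed $a$, these $2q$ blocks partition $X$. Let $P_a$ be the $s$-window track of their concatenation in the order
\[
  U_{a,0},\ W_{a,1},\ U_{a,1},\ W_{a,2},\ U_{a,2},\ \dots,\ W_{a,q-1},\ U_{a,q-1},\ W_{a,0}.
\]
In this order, $U_{a,b}$ is immediately followed by $W_{a,b+1}$ for every $b\in\ZZ_q$, and $W_{a,b}$ is immediately followed by $U_{a,b}$ for every $b\ne0$.

The track $P_a$ covers every pair inside a block. Moreover, the entry of a block in column $i$ and the entry of the next block in column $j$ are at distance $s+j-i$. Thus $P_a$ covers a pair from two consecutive blocks whenever the entry of the later block has the smaller column index.

Consider two symbols in distinct columns $i$ and $j$, with second coordinates $x$ and $y$ respectively. Since $0<|i-j|<q$, the difference $i-j$ is invertible in $\ZZ_q$, so each system below has a solution $(a,b)$.
\begin{itemize}
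\item Suppose the pair is $\{u(i,x),u(j,y)\}$ or $\{w(i,x),w(j,y)\}$. Solve $x=ai+b$ and $y=aj+b$. The two symbols lie in one block of $P_a$, so $P_a$ covers them.
\item Suppose the pair is $\{u(i,x),w(j,y)\}$ with $j<i$. Solve $x=ai+b$ and $y=aj+b+1$. The first symbol lies in $U_{a,b}$ and the second in the next block $W_{a,b+1}$, so $P_a$ covers them.
\item Suppose the pair is $\{u(i,x),w(j,y)\}$ with $i<j$. Solve $x=ai+b$ and $y=aj+b$. The symbols lie in $U_{a,b}$ and $W_{a,b}$ respectively. If $b\ne0$, then $U_{a,b}$ immediately follows $W_{a,b}$, so $P_a$ covers them.
\end{itemize}
Hence the $q$ tracks $P_a$ cover all pairs from distinct columns, except possibly the pairs
\begin{equation}\label{eq:lost}
  \{u(i,ai),\,w(j,aj)\}\qquad\text{with } a\in\ZZ_q \text{ and } 0\le i<j\le s-1.
\end{equation}

\medskip\noindent\emph{One track for the remaining pairs from distinct columns.}
Let $U'_a$ and $W'_a$ be obtained from $U_{a,0}$ and $W_{a,0}$ by deleting their first entries. For $1\le i\le s-1$, the map $a\mapsto ai$ is a bijection of $\ZZ_q$. Therefore these $2q$ shortened blocks are pairwise disjoint and partition the symbols outside column $0$.

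Order $X\setminus\{u(0,0)\}$ by writing
\[
  W'_0,\ U'_0,\ W'_1,\ U'_1,\ \dots,\ W'_{q-1},\ U'_{q-1}
\]
and then the remaining symbols of column $0$. Take the $(s-1)$-window track of this ordering, and give $u(0,0)$ an interval containing all the others. The resulting track has depth at most $s$.

Every pair in~\eqref{eq:lost} with $i=0$ contains $u(0,0)$, so it is covered. If $1\le i<j$, then $w(j,aj)$ and $u(i,ai)$ are at distance $s-1+i-j\le s-2$, so this pair is covered too.

\medskip\noindent\emph{Tracks for the columns.}
The pairs inside one column can be covered by $T_s(2q)$ tracks of depth at most $s$. The columns partition $X$, so we may translate their tracks into disjoint segments of the line and combine them. This gives $T_s(2q)$ tracks on $X$ of depth at most $s$ that cover every pair inside a column.

Altogether we have covered every pair using $q+1+T_s(2q)$ tracks.
\end{proof}

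When $s=q$, two tracks suffice for the columns.

\begin{lemma}\label{lem:two}
For every $s\ge2$, we have $T_s(2s)\le2$.
\end{lemma}

\begin{proof}
The $s$-window track of the ordering $u_1,\dots,u_s,w_1,\dots,w_s$ covers all pairs $\{u_i,u_j\}$, all pairs $\{w_i,w_j\}$, and the pairs $\{u_i,w_1\}$ with $i\ge2$. For the second track, assign
\[
  w_1\mapsto\{0\},\qquad u_1\mapsto[0,1],\qquad w_j\mapsto[1,s],\qquad u_i\mapsto\{i\}\qquad(2\le i,j\le s).
\]
Each of the points $1,\dots,s$ lies in exactly $s$ of these intervals, and every other point lies in at most $\max\{2,s-1\}\le s$ of them. This track covers $\{u_1,w_j\}$ for all $j$ and $\{u_i,w_j\}$ for all $i,j\ge2$. These are all the remaining pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemmas~\ref{lem:recursion} and~\ref{lem:two} with $s=q$ give $T_q(2q^2)\le q+3$, which is the first assertion. The resulting family has $\nu=1$, and it has $\tau^*\ge2q$ by~\eqref{eq:uniform}. If $d=q+3$, then $2q=2d-6$.
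\end{proof}

\section{Counterexamples for every \texorpdfstring{$d\ge3$}{d at least 3}}\label{sec:all}

Theorem~\ref{thm:lower} will handle all $d\ge8$. For smaller $d$, we use families of maximum degree three. The first lemma adapts the construction of $2$-radius sequences in~\cite{JL04}.

\begin{lemma}\label{lem:doubling}
Let $p$ be an odd prime, and let $A\subseteq\ZZ_p\setminus\{0\}$. If every nonzero element of $\ZZ_p$ equals $\pm a$ or $\pm2a$ for some $a\in A$, then $T_3(p)\le|A|+1$.
\end{lemma}

\begin{proof}
For each $a\in A$, take the $3$-window track of the ordering $0,a,2a,\dots,(p-1)a$ of $\ZZ_p$. It covers every pair whose difference is $\pm a$ or $\pm2a$, except possibly $\{-a,0\}$, $\{-2a,0\}$, and $\{-a,a\}$.

For one further track, assign $[0,p]$ to $0$, and for each integer $x$ with $1\le x\le(p-1)/2$, assign the point $x$ to both $x$ and $-x$. This track has depth three. It covers every pair containing $0$ and every pair $\{-x,x\}$, so it covers all the exceptions.
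\end{proof}

The case $d=3$ needs its own example.

\begin{lemma}\label{lem:ten}
We have $T_3(10)\le3$.
\end{lemma}

\begin{proof}
Let $X=\{\infty\}\cup\{a_i,b_i,c_i:i\in\ZZ_3\}$. Let $\ZZ_3$ act on $X$ by shifting subscripts and fixing $\infty$. The $45$ pairs of elements fall into $15$ orbits. The $3$-window track of
\[
  a_0,\ \infty,\ b_0,\ c_0,\ b_2,\ c_1,\ a_1,\ a_2,\ c_2,\ b_1
\]
covers the following pairs, one from each orbit:
\[
\begin{array}{lll}
  \infty a_0,\ \infty b_0,\ \infty c_0;\quad & a_1a_2,\ b_0b_2,\ c_0c_1;\quad & \\[2pt]
  a_0b_0,\ a_1b_2,\ a_2b_1; & b_0c_0,\ b_2c_0,\ b_2c_1; & a_1c_1,\ a_1c_2,\ a_2c_1.
\end{array}
\]
Therefore this track and its two shifts cover every pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $d=3$, Lemma~\ref{lem:ten} and~\eqref{eq:uniform} give an intersecting family with $\tau^*\ge10/3$.

For $4\le d\le7$, apply Lemma~\ref{lem:doubling} with the following values. The last column lists $a$ and $2a$, up to sign, for each $a\in A$, and so verifies the hypothesis.
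\[
\begin{array}{c|c|l|l}
  d & p & A & (a,\pm2a)\\ \hline
  4 & 13 & \{1,3,4\} & (1,2),(3,6),(4,5)\\
  5 & 17 & \{1,3,4,5\} & (1,2),(3,6),(4,8),(5,7)\\
  6 & 19 & \{1,3,4,5,7\} & (1,2),(3,6),(4,8),(5,9),(7,5)\\
  7 & 23 & \{1,3,4,5,7,11\} & (1,2),(3,6),(4,8),(5,10),(7,9),(11,1)
\end{array}
\]
In each row $|A|+1=d$, so we obtain an intersecting family of separated $d$-intervals with $\tau^*\ge p/3>d$.

Now let $d\ge8$, and let $q\ge5$ be the largest prime that is at most $d-3$. By Bertrand's Postulate, in the form proved by Chebyshev, there is a prime $q'$ with $q<q'<2q-2$. The choice of $q$ gives $q'\ge d-2$, so $d<2q$. Take the family of Theorem~\ref{thm:lower} and add $d-q-3$ lines on which its members are pairwise disjoint. The result is an intersecting family of separated $d$-intervals with $\tau^*\ge2q>d$.

Finally, for $d\le2$ we have $\tau^*\le\tau\le d\nu$ by the theorems of Gallai and Tardos~\cite{T95}.
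\end{proof}

\section{Coloring families of given maximum degree}\label{sec:coloring}

To prove Theorem~\ref{thm:coloring}, we first iterate Lemma~\ref{lem:recursion} with $s$ fixed.

\begin{lemma}\label{lem:iterate}
For every integer $s\ge2$,
\[
  \limsup_{n\to\infty}\frac{T_s(n)}{n}\le\frac1{2(s-1)}.
\]
\end{lemma}

\begin{proof}
Let $q=q(n)$ be the least prime that is at least $n/(2s)$. By the Prime Number Theorem, $q=(1+o(1))n/(2s)$. For large $n$ we have $q\ge s$, so Lemma~\ref{lem:recursion} yields
\begin{equation}\label{eq:iterate}
  T_s(n)\le T_s(2sq)\le q+1+T_s(2q).
\end{equation}
For large $n$ we also have $q+1\le n/3$ and $2q\le2n/3$. Choose $C\ge1$ such that $T_s(n)\le Cn$ for the finitely many smaller $n$. By~\eqref{eq:iterate} and induction, $T_s(n)\le Cn$ for all $n$. Thus the upper limit $L$ in the statement is finite.

Dividing~\eqref{eq:iterate} by $n$ and letting $n\to\infty$ gives $L\le1/(2s)+L/s$, which rearranges to the claimed bound.
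\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Choose an integer $s\ge2$ such that $2(1-1/s)^3\ge2-\varepsilon$. By Lemma~\ref{lem:iterate}, there exists $d_0$ such that for all $d\ge d_0$ and all $r\in\{2,\dots,s^2\}$, there is an intersecting family $\HH_r$ of separated $d$-intervals with
\[
  \Delta(\HH_r)\le r\qquad\text{and}\qquad|\HH_r|\ge(1-1/s)\cdot2d(r-1).
\]
If $\Delta\le s^2$, let $\HH=\HH_\Delta$. Otherwise, let $\HH$ consist of $k=\lfloor\Delta/s\rfloor$ copies of every member of $\HH_s$. Then $\Delta(\HH)\le ks\le\Delta$. Since $\Delta/s>s$, we have $k\ge(1-1/s)\Delta/s$, and so
\[
  |\HH|\ge k(1-1/s)\cdot2d(s-1)\ge2(1-1/s)^3d\Delta\ge(2-\varepsilon)d\Delta.
\]
In both cases $\HH$ is intersecting, so $\chi(\HH)=|\HH|$.
\end{proof}

\section{Improving the upper bound}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:upper}. We first bound the size of an intersecting family, and we then pass to arbitrary families through the independence number of the intersection graph.

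\subsection{Intersecting families}

We need the standard bound on the number of edges of an interval graph (see Abbott and Katchalski~\cite{AK79}).

\begin{lemma}\label{lem:pairs}
A track of depth at most $s$ on $m$ elements covers at most $(s-1)m$ pairs. If $m\ge s$, then it covers at most $(s-1)(m-s/2)$ pairs.
\end{lemma}

\begin{proof}
Order the intervals by their left endpoints. An earlier interval that meets the $i$th interval contains the left endpoint of the latter, so there are at most $\min\{i-1,s-1\}$ such intervals. Summing over $i$ gives both bounds.
\end{proof}

The first interval in this ordering contributes nothing. Hence, if $\Delta\ge2$, the intersection graph of any family of separated $d$-intervals of maximum degree at most $\Delta$ has average degree less than $2d(\Delta-1)$. This applies to every subfamily as well, so~\eqref{eq:greedy} follows by greedy coloring.

\begin{lemma}\label{lem:clique}
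An intersecting family of separated $d$-intervals of maximum degree at most $s$ has at most $\bigl(d+\sqrt{d^2-d}\bigr)s$ members.
\end{lemma}

\begin{proof}
Let $m=\rho s$ be the number of members. We may assume that $\rho>1$. Then there are two intersecting members, so $s\ge2$. Every pair is covered on one of the $d$ lines, and $m-1\ge\rho(s-1)$. By Lemma~\ref{lem:pairs},
\[
  \frac{\rho^2s(s-1)}2\le\binom m2\le d(s-1)s\left(\rho-\frac12\right).
\]
Thus $\rho^2-2d\rho+d\le0$, and so $\rho\le d+\sqrt{d^2-d}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

As usual, $\alpha(G)$ denotes the independence number of a graph $G$. The following lemma is the average-degree form of a bound of Fajtlowicz~\cite{F78}, and we claim no novelty for it. It follows by convexity from a degree-sequence bound conjectured by Brause, Randerath, Rautenbach, and Schiermeyer~\cite{BRRS16}, which, to our recollection, Abiad, Kumar, and Pragada recently proved using a quadratic form. We include a short proof. It combines the argument for the fractional version of Reed's Conjecture in~\cite[Chapter~21]{MR02} with the method of Motzkin and Straus~\cite{MS65}.

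\begin{lemma}\label{lem:independence}
If $G$ is a graph with $n\ge1$ vertices, average degree $D$, and clique number at most $\omega$, then
\[
  \alpha(G)\ge\frac{2n}{D+\omega+1}.
\]
\end{lemma}

\begin{proof}
Let $M$ be the adjacency matrix of $G$ plus $\omega+1$ times the identity matrix. Among nonnegative vectors $z\in\mathbb R^{V(G)}$ whose entries sum to $1$, choose one that minimizes $z^{\mathsf T}Mz$. Let $\mu$ be the minimum value. The constant vector shows that
\begin{equation}\label{eq:mu}
  \mu\le(D+\omega+1)/n.
\end{equation}
Let $S$ be the support of $z$. Mass can be moved in either direction between any two vertices of $S$, so minimality implies that $(Mz)_v$ takes the same value for all $v\in S$. This value is $\mu$.

Let $I$ be a uniformly random maximum independent set of $G[S]$, and let $p_v=\mathbb P[v\in I]$ for each $v\in V(G)$. We claim that for every $v\in S$,
\begin{equation}\label{eq:local}
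  (Mp)_v=(\omega+1)\,\mathbb P[v\in I]+\mathbb E\,|I\cap N(v)|\ge2.
\end{equation}
To prove this, condition on $J=I\setminus N[v]$. Let $Y$ be the set of vertices of $S\cap N[v]$ with no neighbor in $J$, and note that $v\in Y$. Conditionally, $I\cap N[v]$ is a uniformly random maximum independent set of $G[Y]$.
\begin{itemize}
\item If $Y$ is not a clique, then this set has at least two vertices, all of them in $N(v)$.
\item If $Y$ is a clique of size $k\le\omega$, then the conditional value of the middle expression in~\eqref{eq:local} is $(\omega+1)/k+(1-1/k)\ge2$.
\end{itemize}
Averaging over $J$ proves~\eqref{eq:local}.

Both $p$ and $z$ vanish outside $S$, and $M$ is symmetric. Therefore
\[
  2\le z^{\mathsf T}Mp=p^{\mathsf T}Mz=\mu\sum_{v\in S}p_v=\mu\,\alpha(G[S])\le\mu\,\alpha(G).
\]
Together with~\eqref{eq:mu}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
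Let $\HH$ be a family of separated $d$-intervals. The linear program defining $\tau^*(\HH)$ has finitely many distinct constraints, all with integer coefficients. It therefore has a rational optimal solution $x$. Let $s$ be a positive integer such that $s\,x(h)$ is an integer for every $h\in\HH$.

Let $\HH'$ consist of $s\,x(h)$ copies of each $h\in\HH$. Then $|\HH'|=s\,\tau^*(\HH)$ and $\Delta(\HH')\le s$. Let $G$ be the intersection graph of $\HH'$. Copies of the same member are adjacent in $G$, so $\alpha(G)\le\nu(\HH)$.

By Lemma~\ref{lem:pairs}, the average degree $D$ of $G$ satisfies $D+1\le2d(s-1)+1\le2ds$. Every clique of $G$ is an intersecting family of maximum degree at most $s$, so by Lemma~\ref{lem:clique} it has at most $\bigl(d+\sqrt{d^2-d}\bigr)s$ vertices. Lemma~\ref{lem:independence} now gives
\[
  \nu(\HH)\ge\frac{2s\,\tau^*(\HH)}{2ds+\bigl(d+\sqrt{d^2-d}\bigr)s}=\frac{2\,\tau^*(\HH)}{3d+\sqrt{d^2-d}}.
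\]
This is the first inequality of the theorem. The second holds because $\sqrt{d^2-d}<d-1/2$.
\end{proof}

\end{document}
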